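\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\def\ZF{\ax{ZF}}
\def\ZFA{\ax{ZFA}}
\def\RL{\ax{RL}}
\def\BPI{\ax{BPI}}
\def\FINE{\ax{FINE}}
\def\BW{\ax{BW}}
\def\COMP{\ax{COMP}}
\def\RADO{\ax{RADO}}
\def\LIM{\ax{LIM}}
\def\Fin{\operatorname{Fin}}
\def\Sol{\operatorname{Sol}}
\def\Pow{\mathcal{P}}
\def\D{\mathbb{D}}
\def\res{{\upharpoonright}}

\begin{document}
\title{Rado's selection lemma and the prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rado's selection lemma (1949) assembles a given family of finite choice functions into a global one. It follows from the Boolean prime ideal theorem, and Howard showed in 1984 that the converse fails in set theory with atoms. The question for $\ZF$ was left open. We prove that the two statements are equivalent in $\ZF$, and that the equivalence holds separately at every rank of the cumulative hierarchy. The proof adapts Sanders' bootstrapping of nets indexed by finite sets: one application of Rado's lemma yields a limit operator for all such nets, and this operator lifts a linear order from each rank to the next. The method extends to arbitrary relational structures, for which compactness with given finite solutions is equivalent to full compactness. As an application, we determine which bounded forms of Rado's lemma imply the prime ideal theorem.
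\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rado, his lemma, and its strength}
Richard Rado introduced his selection lemma in order to extend the theory of rank from finite to infinite sets (\cite{rado}). De Bruijn and Erd\H{o}s soon derived their colouring theorem from it (\cite{dbe}), and it became a standard route from finite to infinite combinatorics. Writing $\Fin(I)$ for the set of finite subsets of $I$, the lemma reads as follows.

\begin{princ}[$\RL$]
Let $(A_i)_{i\in I}$ be a family of finite sets, and let $(s_F)_{F\in\Fin(I)}$ be a family with $s_F\in\prod_{i\in F}A_i$. Then there is $s\in\prod_{i\in I}A_i$ such that
\begin{equation}\label{rado}
(\exists G\in\Fin(I))\big[F\subseteq G\wedge s\res F=s_G\res F\big]
\end{equation}
holds for every $F\in\Fin(I)$.
\end{princ}

Many compactness principles are equivalent to the \emph{Boolean prime ideal theorem} $\BPI$, which says that every non-trivial Boolean algebra has a prime ideal. Those principles assume only that solutions to the finite subproblems \emph{exist}. In $\RL$, the finite solutions are \emph{given}. This raises the following question: \emph{does Rado's lemma imply the prime ideal theorem in $\ZF$?}

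\smallskip

We show that it does (Theorem \ref{main}). More generally, in $\ZF$ it makes no difference to the compactness of a structure whether the finite solutions are given (Theorem \ref{general}). Earlier work is discussed in Section \ref{history} and the method in Section \ref{method}.

\subsection{Compactness, finite choice, and atoms}\label{history}
The implication $\BPI\to\RL$ is classical. It follows from Gottschalk's proof via Tychonoff's theorem (\cite{gott}) or from Luxemburg's proof via ultrafilters (\cite{lux}). Variants of the lemma are studied by Rav (\cite{rav}) and Howard (\cite{how93}), and $\BPI$ and $\RL$ are Forms 14 and 99 in \cite{HR}. The closest results on the converse are the following.
\begin{enumerate}
\item[(i)] $\BPI$ is equivalent to $\RL$ together with choice for families of finite sets. This observation is usually credited to Blass; see \cite{how84, mor}.
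\item[(ii)] Howard exhibited a permutation model of $\RL+\neg\BPI$ (\cite{how84}). Thus the converse fails in $\ZFA$, set theory with atoms.
\item[(iii)] Morillon proved that $\RL$ implies the Hahn-Banach theorem, and that it extends every filter on a well-orderable set to an ultrafilter. She also proved that the axiom of multiple choice implies $\RL$ in $\ZFA$ (\cite{mor}).
\end{enumerate}
Item (ii) does not decide the question for $\ZF$, which to our knowledge has remained open. We know of no earlier proof in $\ZF$ that $\RL$ implies even choice from pairs.

\subsection{Nets and bootstrapping}\label{method}
Our starting point is Sanders' study of nets in higher-order arithmetic (\cite{sanders}), from which we take two ideas.

\smallskip

The first is to index a net by finite sets of potential witnesses. The value at $w$ is computed as though $w$ were the whole domain. Any true witness eventually belongs to $w$, so the limit gives the correct answer for the whole domain. In \cite[\S3.2.1]{sanders}, this decides an existential quantifier over Baire space. In our proof, the witnesses are the points at which two sets differ, and the limit decides which of the two sets comes first.

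\smallskip

The second is that a convergence theorem can \emph{bootstrap itself}: the limit obtained at one level is a parameter in the net for the next level. In \cite[\S3.4.1]{sanders}, this climbs the projective hierarchy, with a new application of the theorem at each step. We climb the cumulative hierarchy instead.

\smallskip

A new application at each step would not get us past a limit rank, since we would have to choose infinitely many limits. We therefore apply $\RL$ only once, to a net that has all the other nets among its coordinates. The result is a single limit operator, and the rest of the construction is a transfinite recursion without choices. Fixing one auxiliary object before a recursion on rank is a device due to H.\ Rubin, who used it to derive the Axiom of Choice from the well-orderability of power sets of ordinals (see \cite[Theorem 9.1]{jech}).

\smallskip

Figure \ref{fig} summarises the outcome; the definitions are in Sections \ref{prelim} and \ref{limits}.

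\begin{figure}[ht]
\[
\begin{array}{c|c|c}
\textup{finite solutions given} & \textup{limits of nets} & \textup{finite solutions exist}\\ \hline
\RL,\ \RL_{2,3} & \FINE,\ \BW_{\Fin} & \BPI\\
\RADO(\D) & \LIM(\D) & \COMP(\D)
\end{array}
\]
\caption{The principles in each row are equivalent in $\ZF$. The bootstrap leads from the second column to the third.}\label{fig}
\end{figure}

\section{Preliminaries}\label{prelim}
We fix notation in Section \ref{sets}, recall some facts about compactness in Section \ref{comp}, and introduce the relevant nets in Section \ref{nets}. The lemmas in this section are known; we include proofs so that the absence of choice can be checked.

\subsection{Set theory without choice}\label{sets}
We work in $\ZF$ unless stated otherwise. By Foundation, every set is a subset of some level $V_\alpha$ of the cumulative hierarchy. A set is \emph{finite} if it is equinumerous with a natural number. Choosing from finitely many non-empty sets requires no axiom.

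\smallskip

Let $\prec$ be a linear order of a finite set $w$. For distinct $a,b\subseteq w$, we say that $a$ precedes $b$ \emph{lexicographically} if the $\prec$-least element of the symmetric difference $a\triangle b$ lies in $b$. This is a linear order of $\Pow(w)$, and hence of $2^w$.

\subsection{Some compactness principles}\label{comp}
We need two restrictions of Rado's lemma.

\begin{defi}[$\RL(I)$ and $\RL_{n,k}$]
The principle $\RL(I)$ is $\RL$ for the fixed index set $I$, with every $A_i=\{0,1\}$. For $n,k\geq2$, the principle $\RL_{n,k}$ is $\RL$ for arbitrary $I$, with every $A_i=\{0,\dots,n-1\}$, and with \eqref{rado} required only when $|F|\leq k$.
\end{defi}

The Cantor cube $2^I$ carries the product topology. It is \emph{compact} if every family of closed sets with the finite intersection property has non-empty intersection. Item (c) below is the argument behind item (i) of Section \ref{history}.

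\begin{lem}\label{basic}
The system $\ZF$ proves the following.
\begin{enumerate}
\item[(a)] If $J$ injects into $I$, then $\RL(I)$ implies $\RL(J)$.
\item[(b)] If $2^I$ is compact, then $\RL(I)$ holds.
\item[(c)] If $I$ is linearly orderable and $\RL(I)$ holds, then $2^I$ is compact.
\item[(d)] If every Cantor cube is compact, then $\BPI$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), assume $J\subseteq I$ and let $(s_F)_{F\in\Fin(J)}$ be given. For $F\in\Fin(I)$, extend $s_{F\cap J}$ by zeros to $F$. Apply $\RL(I)$ and restrict the result to $J$.

\smallskip

For (b), let $C_F$ be the set of $s\in2^I$ satisfying \eqref{rado}. This set is closed and non-empty, and $C_{F\cup F'}\subseteq C_F\cap C_{F'}$. Any point of $\bigcap_F C_F$ is as required.

\smallskip

For (c), fix a linear order of $I$. Let $\mathcal C$ be a non-empty family of non-empty closed sets that is closed under finite intersections. For $F\in\Fin(I)$, put
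\[
P_F:=\bigcap_{C\in\mathcal C}\{t\res F: t\in C\}.
\]
This is the intersection of a downward directed family of non-empty subsets of the finite set $2^F$, so it is non-empty. If $F\subseteq G$ and $t\in P_G$, then $t\res F\in P_F$. Let $s_F$ be the lexicographically least element of $P_F$, and let $s$ be given by $\RL(I)$. Then $s\res F\in P_F$ for all $F$. Thus every neighbourhood of $s$ meets every $C\in\mathcal C$, and so $s\in\bigcap\mathcal C$.

\smallskip

For (d), let $B$ be a non-trivial Boolean algebra. For $F\in\Fin(B)$, let $H_F$ consist of those $s\in2^B$ that are homomorphisms on the subalgebra generated by $F$. That subalgebra is finite and has an atom, so $H_F$ is closed and non-empty. Also $H_{F\cup F'}\subseteq H_F\cap H_{F'}$. A point of $\bigcap_F H_F$ is a homomorphism $B\to2$, and its kernel is a prime ideal.
\end{proof}

\subsection{Nets indexed by finite sets}\label{nets}
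The set $\Fin(X)$ is directed by inclusion. Following Tukey (\cite{tukey}), a net indexed by $\Fin(X)$ is called a \emph{phalanx}. A property of $w\in\Fin(X)$ holds \emph{eventually} if, for some $w_0\in\Fin(X)$, it holds for all $w\supseteq w_0$. For $x\in X$, we put
\[
x^{\uparrow}:=\{w\in\Fin(X):x\in w\}.
\]
An ultrafilter $U$ on $\Fin(X)$ is \emph{fine} if $x^\uparrow\in U$ for all $x\in X$. In that case, any property that holds eventually also holds on a set in $U$.

\begin{defi}[$\FINE$]
For every set $X$, there is a fine ultrafilter on $\Fin(X)$.
\end{defi}

\begin{defi}[$\BW_{\Fin}$]
Every phalanx $(t_w)_{w\in\Fin(X)}$ in a Cantor cube $2^I$ has a cluster point. That is, there is $s\in2^I$ such that for all $F\in\Fin(I)$ and $w_0\in\Fin(X)$, some $w\supseteq w_0$ satisfies $t_w\res F=s\res F$.
\end{defi}

\begin{lem}\label{easy}
The system $\ZF$ proves
\[
\BPI\to\FINE\to\RL\to\RL_{2,3}\quad\text{and}\quad\FINE\to\BW_{\Fin}\to\RL_{2,3}.
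\]
\end{lem}
\begin{proof}
The sets $x^\uparrow$ generate a proper filter on $\Fin(X)$. Applying $\BPI$ to the quotient of $\Pow(\Fin(X))$ by this filter yields a fine ultrafilter.

\smallskip

Next, let $U$ be a fine ultrafilter on $\Fin(I)$ and let $(s_F)$ be as in $\RL$. The sets $\{G\in i^\uparrow:s_G(i)=a\}$ for $a\in A_i$ partition $i^\uparrow$ into finitely many pieces. Let $s(i)$ be the unique $a$ whose piece is in $U$. For finite $F$, the intersection of the selected pieces for $i\in F$ is in $U$, and any $G$ in it witnesses \eqref{rado}.

\smallskip

Similarly, given a phalanx $(t_w)$ and a fine ultrafilter $U$ on its index set, let $s(i)$ be the value that $t_w(i)$ takes on a set in $U$. Then $s$ is a cluster point. To derive $\RL_{2,3}$ from $\BW_{\Fin}$, extend each $s_F$ by zeros to $I$ and take a cluster point, using $w_0=F$ to verify \eqref{rado}. The implication $\RL\to\RL_{2,3}$ is immediate.
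\end{proof}

\section{Main results I: the prime ideal theorem}\label{one}
We obtain a fine ultrafilter from Rado's lemma in Section \ref{universal} and carry out the bootstrap in Section \ref{boot}. In Section \ref{ranks}, we localise the result and identify what is missing in the presence of atoms.

\subsection{From selections to limits}\label{universal}
A two-valued phalanx on $\Fin(X)$ is a subset of $\Fin(X)$. We use \emph{all} such subsets as coordinates. Arguments of this kind underlie the known ultrafilter consequences of $\RL$, and we claim no novelty for this step.

\begin{thm}\label{fine}
The system $\ZF$ proves that $\RL(\Pow(\Fin(X)))$ yields a fine ultrafilter on $\Fin(X)$. It also proves $\RL_{2,3}\to\FINE$.
\end{thm}
\begin{proof}
Put $I:=\Pow(\Fin(X))$. For $F\in\Fin(I)$, define
\[
w_F:=\{x\in X:x^\uparrow\in F\}.
\]
The map $x\mapsto x^\uparrow$ is injective, so $w_F$ is finite. For $S\in F$, let $s_F(S)$ be $1$ if $w_F\in S$ and $0$ otherwise. Suppose $s\in2^I$ satisfies \eqref{rado} whenever $|F|\leq3$, and put $U:=\{S\in I:s(S)=1\}$. Every $F\subseteq I$ with $|F|\leq 3$ then has a finite superset $G$ such that
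\begin{equation}\label{local}
(\forall S\in F)(S\in U\leftrightarrow w_G\in S).
\end{equation}
Taking $F=\{S,\Fin(X)\setminus S\}$ shows that exactly one of these two sets is in $U$. Taking $F=\{S,T,S\cap T\}$ shows that $S\cap T\in U$ if and only if both $S$ and $T$ are in $U$. Hence $U$ is an ultrafilter. Finally, take $F=\{x^\uparrow\}$. Then $x^\uparrow\in G$, so $x\in w_G$, and \eqref{local} gives $x^\uparrow\in U$.
\end{proof}

\subsection{The bootstrap}\label{boot}
We first lift a linear order through one power set.

\begin{thm}\label{step}
Let $<$ be a linear order of $X$ and let $U$ be a fine ultrafilter on $\Fin(X)$. For $a,b\subseteq X$, write $a<_w b$ if $a\cap w$ strictly precedes $b\cap w$ in the lexicographic order induced by $<$. Then
\[
a<^U b\quad:\Longleftrightarrow\quad\{w\in\Fin(X):a<_w b\}\in U
\]
defines a linear order of $\Pow(X)$.
\end{thm}
\begin{proof}
Each $<_w$ is irreflexive and transitive. Since $U$ is a proper filter, the same holds for $<^U$. Now suppose $a\neq b$, and let $x\in a\triangle b$. For every $w\in x^\uparrow$, we have $a\cap w\neq b\cap w$, and so $a<_w b$ or $b<_w a$. Since $x^\uparrow\in U$ and $U$ is an ultrafilter, one of these alternatives holds on a set in $U$.
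\end{proof}

The witness $x$ is used only to verify totality. The order $<^U$ is defined from $<$ and $U$ alone, and we may therefore iterate the construction.

\begin{thm}\label{climb}
The system $\ZF$ proves the following for every ordinal $\alpha$.
\begin{enumerate}
\item[(a)] If $(U_\beta)_{\beta<\alpha}$ is a sequence in which $U_\beta$ is a fine ultrafilter on $\Fin(V_\beta)$, then $V_\alpha$ is linearly orderable.
\item[(b)] If $\Fin(V_\alpha)$ has a fine ultrafilter, then $V_{\alpha+1}$ is linearly orderable.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), we define a linear order $\lhd_\beta$ of $V_\beta$ by recursion on $\beta\leq\alpha$. Let $\lhd_0$ be empty. At successors, Theorem \ref{step} provides
\[
\lhd_{\beta+1}:=(\lhd_\beta)^{U_\beta}.
\]
At a limit $\lambda$, put $x\lhd_\lambda y$ if $x$ has smaller rank than $y$, or if both have the same rank $\beta$ and $x\lhd_{\beta+1}y$. This is an ordered sum of linear orders, and hence linear.

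\smallskip

For (b), let $U$ be a fine ultrafilter on $\Fin(V_\alpha)$. For $\beta\leq\alpha$, put
\[
U_\beta:=\big\{S\subseteq\Fin(V_\beta):\{w\in\Fin(V_\alpha):w\cap V_\beta\in S\}\in U\big\}.
\]
Each $U_\beta$ is a fine ultrafilter, so (a) applies to $\alpha+1$.
\end{proof}

We can now answer the question from the introduction.

\begin{thm}\label{main}
The following are equivalent over $\ZF$:
\begin{enumerate}
\item[(a)] Rado's selection lemma $\RL$,
\item[(b)] its restriction $\RL_{2,3}$,
\item[(c)] the Bolzano-Weierstrass principle for phalanxes $\BW_{\Fin}$,
\item[(d)] the existence of fine ultrafilters $\FINE$,
\item[(e)] the Boolean prime ideal theorem $\BPI$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{easy} and Theorem \ref{fine} show that (a)--(d) are equivalent and follow from (e). Assume (a)--(d), and let $I$ be any set. Then $I\subseteq V_\alpha$ for some $\alpha$, so $I$ is linearly orderable by Theorem \ref{climb}(b). Hence $2^I$ is compact by Lemma \ref{basic}(c). As $I$ was arbitrary, $\BPI$ follows by Lemma \ref{basic}(d).
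\end{proof}

In particular, $\RL$ implies in $\ZF$ that every set can be linearly ordered. The hypothesis of finite choice in item (i) of Section \ref{history} is thus redundant.

\subsection{Ranks and atoms}\label{ranks}
The proof of Theorem \ref{main} applies Rado's lemma to an index set of higher rank than $I$. The next theorem shows that no increase in rank is needed.

\begin{thm}\label{level}
The system $\ZF$ proves that for every ordinal $\alpha$, the principle $\RL(V_\alpha)$ holds if and only if $2^{V_\alpha}$ is compact. Either implies that $V_\alpha$ is linearly orderable.
\end{thm}
\begin{proof}
By Lemma \ref{basic}(b) and (c), it suffices to order $V_\alpha$ assuming $\RL(V_\alpha)$. The case of finite $\alpha$ is trivial.

\smallskip

Suppose $\alpha$ is a limit. Then $J:=\{(\beta,S):\beta<\alpha\wedge S\subseteq\Fin(V_\beta)\}$ is a subset of $V_\alpha$, so $\RL(J)$ holds. For $(\beta,S)\in F\in\Fin(J)$, let $s_F(\beta,S)$ be $1$ if
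\[
\{x\in V_\beta:(\beta,x^\uparrow)\in F\}\in S,
\]
and $0$ otherwise, where $x^\uparrow$ is formed in $\Fin(V_\beta)$. Let $s$ be given by $\RL(J)$ and put $U_\beta:=\{S:s(\beta,S)=1\}$. For each $\beta$, the verification in Theorem \ref{fine} shows that $U_\beta$ is a fine ultrafilter. Now apply Theorem \ref{climb}(a).

\smallskip

For the successor case, we first show by induction that for every infinite $\beta$, the set $V_\beta^{<\omega}$ of finite sequences injects into $V_\beta$. If $\beta$ is a limit, it is a subset of $V_\beta$. If $\beta=\gamma+1$ and $e:V_\gamma^{<\omega}\to V_\gamma$ is injective, then so is
\[
\langle a_0,\dots,a_{n-1}\rangle\mapsto\{e(\langle n\rangle)\}\cup\{e(\langle i,x\rangle):i<n\wedge x\in a_i\}.
\]
Now let $\alpha=\beta+1$ with $\beta$ infinite, and fix an injection $e:V_\beta^{<\omega}\to V_\beta$. The map
\[
S\mapsto\{e(t):t\in V_\beta^{<\omega}\wedge\operatorname{ran}(t)\in S\}
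\]
injects $\Pow(\Fin(V_\beta))$ into $V_\alpha$. By Lemma \ref{basic}(a) and Theorem \ref{fine}, there is a fine ultrafilter on $\Fin(V_\beta)$. Theorem \ref{climb}(b) finishes the proof.
\end{proof}

For example, $V_{\omega+2}$ is equinumerous with $\Pow(\mathbb R)$. Hence $\RL(\Pow(\mathbb R))$ is equivalent to the compactness of $2^{\Pow(\mathbb R)}$, and it implies that $\Pow(\mathbb R)$ can be linearly ordered.

\smallskip

Finally, the only obstruction in $\ZFA$ lies at the bottom of the recursion.

\begin{cor}\label{atoms}
The system $\ZFA$ proves that $\BPI$ holds if and only if $\RL$ holds and the set $A$ of atoms is linearly orderable.
\end{cor}
\begin{proof}
Lemmas \ref{basic} and \ref{easy} and Theorems \ref{fine} and \ref{step} hold in $\ZFA$ with the same proofs. Assume $\BPI$. Then $\RL$ holds, and it is well known that every set is linearly orderable (see \cite[\S2.3]{jech}).

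\smallskip

Conversely, put $W_0:=A$ and $W_{\beta+1}:=A\cup\Pow(W_\beta)$, with unions at limits. Every set is a subset of some $W_\alpha$. A fine ultrafilter on $\Fin(W_\alpha)$ induces a sequence of fine ultrafilters on $\Fin(W_\beta)$ for $\beta\leq\alpha$, as in Theorem \ref{climb}(b). Start from a linear order of $A$. At a successor, place $A$ first and order $\Pow(W_\beta)$ by Theorem \ref{step}. At a limit, compare elements by the least $\beta$ such that they lie in $W_\beta$, and break ties by the order of that $W_\beta$. This orders $W_\alpha$, and $\BPI$ follows as before.
\end{proof}

\begin{rem}[The role of Foundation]
Howard's model shows that the condition on $A$ in Corollary \ref{atoms} cannot be dropped. Rado's lemma thus behaves like the axiom of multiple choice, which is equivalent to the Axiom of Choice in $\ZF$ but not in $\ZFA$ (\cite[Ch.\ 9]{jech}).
\end{rem}

\section{Main results II: compactness of arbitrary structures}\label{two}
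An ultrafilter can select one linear order from finitely many. Weaker limit operators may only be able to combine them, for instance by averaging or by majority vote. We show that this is enough for the bootstrap. Definitions are in Section \ref{limits}, the general theorem is in Section \ref{genboot}, and applications are in Section \ref{weak}.

\subsection{Limit operators}\label{limits}
A \emph{structure} $\D$ is a non-empty set $D$ with a set of relations on $D$, each of finite positive arity. We do not assume that $D$ is finite or well-orderable.

\smallskip

A \emph{constraint} on a set $Z$ of variables is a tuple $(R,z_1,\dots,z_k)$, where $R$ is a $k$-ary relation of $\D$ and $z_1,\dots,z_k\in Z$. A map $s:Z\to D$ \emph{satisfies} it if $(s(z_1),\dots,s(z_k))\in R$. A \emph{system} is an indexed family $(c_j)_{j\in J}$ of constraints on $Z$, with repetitions allowed. For $u\subseteq J$, let $\Sol(u)$ be the set of maps $Z\to D$ satisfying $c_j$ for all $j\in u$.

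\begin{defi}[$\COMP(\D)$]
For every system, if $\Sol(u)\neq\emptyset$ for all $u\in\Fin(J)$, then $\Sol(J)\neq\emptyset$.
\end{defi}

\begin{defi}[$\RADO(\D)$]
For every system, if there is a family $(s_u)_{u\in\Fin(J)}$ with $s_u\in\Sol(u)$, then $\Sol(J)\neq\emptyset$.
\end{defi}

The former is a parameter-free form of Mycielski's atomic compactness (\cite{myc}). Its strength for finite $\D$ is studied, by means of polymorphisms, in \cite{rtw, ktv}.

\smallskip

For a non-empty set $A$, a \emph{polymorphism of arity $A$} is a map $m:D^A\to D$ such that for every relation $R$ of $\D$ and all $g_1,\dots,g_k\in D^A$,
\[
(\forall a\in A)\big[(g_1(a),\dots,g_k(a))\in R\big]\ \to\ (m(g_1),\dots,m(g_k))\in R.
\]
A \emph{limit operator} on $\Fin(X)$ is a map $L:D^{\Fin(X)}\to D$ such that for every relation $R$ of $\D$ and all $f_1,\dots,f_k\in D^{\Fin(X)}$,
\[
(f_1(w),\dots,f_k(w))\in R\text{ eventually}\ \to\ (L(f_1),\dots,L(f_k))\in R.
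\]

\begin{defi}[$\LIM(\D)$]
For every set $X$, there is a limit operator on $\Fin(X)$.
\end{defi}

The following is the counterpart of Theorem \ref{fine}.

\begin{lem}\label{getlim}
The system $\ZF$ proves $\RADO(\D)\to\LIM(\D)$ for every structure $\D$.
\end{lem}
\begin{proof}
Take $Z:=D^{\Fin(X)}$. Let $J$ be the set of tuples $j=(R,f_1,\dots,f_k,w_0)$ such that $(f_1(w),\dots,f_k(w))\in R$ for all $w\supseteq w_0$, and put $c_j:=(R,f_1,\dots,f_k)$. For $u\in\Fin(J)$, let $w_u$ be the union of the last entries of the members of $u$. Then $s_u(f):=f(w_u)$ defines an element of $\Sol(u)$. Hence $\Sol(J)$ is non-empty, and its elements are limit operators.
\end{proof}

\subsection{The general bootstrap}\label{genboot}
Every non-empty set $A$ is the arity of some polymorphism, namely evaluation at a point of $A$. The difficulty is to obtain polymorphisms for many sets $A$ simultaneously.

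\begin{thm}\label{poly}
The system $\ZF$ proves that if $\LIM(\D)$ holds, then for every set $Y$ there is a family $(m_A)_{\emptyset\neq A\subseteq Y}$ in which $m_A$ is a polymorphism of arity $A$.
\end{thm}
\begin{proof}
Fix $d\in D$, an ordinal $\alpha$ with $Y\subseteq V_\alpha$, and a limit operator $L$ on $\Fin(V_\alpha)$. For $F\in\Fin(V_\alpha)$, let $O(F)$ be the non-empty set of linear orders of $F$, and let $h(F)$ be the least $\beta$ with $F\subseteq V_\beta$.

\smallskip

First, we define a polymorphism $p_F$ of arity $O(F)$ by recursion on $h(F)$. Let $p_\emptyset$ be evaluation at the only element of $O(\emptyset)$. If $F\neq\emptyset$, then $h(F)=\beta+1$ for some $\beta$, and the elements of $F$ are subsets of $V_\beta$. Say that $w\in\Fin(V_\alpha)$ \emph{separates} $F$ if $x\mapsto x\cap w$ is injective on $F$. This holds eventually, since it suffices that $w$ meet each of the finitely many sets $x\triangle y$ for distinct $x,y\in F$.

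If $w$ separates $F$, then each ${\prec}\in O(w\cap V_\beta)$ induces an order ${\prec^F}\in O(F)$, obtained by comparing the sets $x\cap w$ lexicographically. Since $h(w\cap V_\beta)\leq\beta$, the polymorphism $p_{w\cap V_\beta}$ is already defined. For $g\in D^{O(F)}$, put
\[
g^*(w):=\begin{cases}p_{w\cap V_\beta}\big({\prec}\mapsto g(\prec^F)\big)&\text{if $w$ separates $F$},\\ d&\text{otherwise},\end{cases}
\qquad p_F(g):=L(g^*).
\]
Suppose $g_1,\dots,g_k$ satisfy a relation $R$ at every point of $O(F)$. By the induction hypothesis, $(g_1^*(w),\dots,g_k^*(w))\in R$ whenever $w$ separates $F$, and hence eventually. Therefore $(p_F(g_1),\dots,p_F(g_k))\in R$, so $p_F$ is a polymorphism.

\smallskip

Secondly, let $A\subseteq Y$ be non-empty. For $g\in D^A$, put
\[
g^\dagger(w):=\begin{cases}p_{w\cap A}\big({\prec}\mapsto g(\min_\prec(w\cap A))\big)&\text{if $w\cap A\neq\emptyset$},\\ d&\text{otherwise},\end{cases}
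\qquad m_A(g):=L(g^\dagger).
\]
If $g_1,\dots,g_k$ satisfy $R$ at every point of $A$, then $(g_1^\dagger(w),\dots,g_k^\dagger(w))\in R$ whenever $w$ meets $A$, and hence eventually. Thus $m_A$ is a polymorphism. All definitions use only the parameters $d$, $\alpha$, and $L$, so the required family exists.
\end{proof}

\begin{thm}\label{general}
The system $\ZF$ proves that for every structure $\D$,
\[
\RADO(\D)\leftrightarrow\LIM(\D)\leftrightarrow\COMP(\D).
\]
\end{thm}
\begin{proof}
Clearly $\COMP(\D)\to\RADO(\D)$. By Lemma \ref{getlim}, it remains to derive $\COMP(\D)$ from $\LIM(\D)$. Let $(c_j)_{j\in J}$ be a system on $Z$ such that $\Sol(u)\neq\emptyset$ for all $u\in\Fin(J)$. Apply Theorem \ref{poly} to $Y:=D^Z$, and define
\[
s_u(z):=m_{\Sol(u)}\big(t\mapsto t(z)\big).
\]
If $j\in u$, then every $t\in\Sol(u)$ satisfies $c_j$. Since $m_{\Sol(u)}$ is a polymorphism, so does $s_u$. Now let $L$ be a limit operator on $\Fin(J)$ and put $s(z):=L(u\mapsto s_u(z))$. Each $c_j$ is eventually satisfied by $s_u$, and therefore by $s$. Thus $s\in\Sol(J)$.
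\end{proof}

\subsection{Weak forms of Rado's lemma}\label{weak}
A polymorphism $m:D^n\to D$ with $n\geq2$ is \emph{cyclic} if $m(d_1,\dots,d_n)=m(d_2,\dots,d_n,d_1)$ for all arguments. We use the following two results, where non-provability presupposes the consistency of $\ZF$.
\begin{enumerate}
\item[(I)] (L\"auchli, \cite{lau}) Over $\ZF$, the principle $\BPI$ is equivalent to the statement that a graph is $3$-colourable whenever all its finite subgraphs are.
\item[(II)] (K\'atay, T\'oth, and Vidny\'anszky, \cite{ktv}) Let $\D$ be finite, with finitely many relations. If $\D$ has no cyclic polymorphism, then $\COMP(\D)$ is equivalent to $\BPI$ over $\ZF$. Otherwise, $\COMP(\D)$ is strictly weaker than $\BPI$.
\end{enumerate}
Item (II) is stated in \cite{ktv} in terms of homomorphisms from the finite substructures of a structure. This is the same principle, since a finite set of variables carries only finitely many distinct constraints. Together with Theorem \ref{general}, it gives the following dichotomy.

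\begin{cor}
Let $\D$ be finite, with finitely many relations. Then $\ZF$ proves $\RADO(\D)\leftrightarrow\BPI$ if and only if $\D$ has no cyclic polymorphism.
\end{cor}

We finish by classifying the principles $\RL_{n,k}$. Let $\D_{n,k}$ be the set $\{0,\dots,n-1\}$ with all relations of arity at most $k$.

\begin{cor}
For $n,k\geq2$, the system $\ZF$ proves $\RL_{n,k}\leftrightarrow\COMP(\D_{n,k})$. These principles are equivalent to $\BPI$ unless $n=k=2$, in which case they are strictly weaker.
\end{cor}
\begin{proof}
Assume $\COMP(\D_{n,k})$ and let $(s_F)_{F\in\Fin(I)}$ be given. For each tuple $(i_1,\dots,i_l)$ from $I$ with $1\leq l\leq k$, impose the constraint with relation
\[
\big\{(s_G(i_1),\dots,s_G(i_l)):\{i_1,\dots,i_l\}\subseteq G\in\Fin(I)\big\}.
\]
Finitely many of these constraints are satisfied by $s_G$, extended by zeros, for any finite $G$ containing their variables. A solution of the whole system satisfies \eqref{rado} for $|F|\leq k$.

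\smallskip

Conversely, assume $\RL_{n,k}$. By Theorem \ref{general}, it suffices to prove $\RADO(\D_{n,k})$. Let $s_u\in\Sol(u)$ be given for $u\in\Fin(J)$, and put $I:=Z\times\Fin(J)$. For $F\in\Fin(I)$, let $u_F$ be the union of the second coordinates occurring in $F$, and define $t_F(z,u):=s_{u_F}(z)$ for $(z,u)\in F$. Let $t$ be given by $\RL_{n,k}$. Applying \eqref{rado} to $\{(z,u),(z,u')\}$ shows that $s(z):=t(z,u)$ does not depend on $u$. For $c_j=(R,z_1,\dots,z_l)$, apply \eqref{rado} to $\{(z_1,\{j\}),\dots,(z_l,\{j\})\}$. The resulting $G$ has $j\in u_G$, and $s$ agrees with $s_{u_G}$ on $z_1,\dots,z_l$. Hence $s$ satisfies $c_j$.

\smallskip

For the classification, $\BPI$ implies every $\RL_{n,k}$ by Lemma \ref{easy}. If $k\geq3$, then $\RL_{n,k}$ implies $\RL_{2,3}$, and hence $\BPI$ by Theorem \ref{main}. If $n\geq3$, then the relation $\{(a,b):a,b<3\wedge a\neq b\}$ belongs to $\D_{n,k}$, so $\COMP(\D_{n,k})$ implies $\BPI$ by (I).

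Finally, the ternary majority function on $\{0,1\}$ is cyclic. It preserves every binary relation, since among any three pairs there is one that agrees with the majority in both coordinates. It clearly preserves unary relations. By (II), the principle $\COMP(\D_{2,2})$ is strictly weaker than $\BPI$.
\end{proof}

\end{document}
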